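# The last record in two colours: a short proof of Gnedin's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gnedin found the optimal policy for stopping at the last record of a stick-breaking record process, and computed its winning probability for beta$(\theta,1)$ factors. We give a short, self-contained proof of both results. Optimality follows from one telescoping sum. For the value, we realise the records as the colour changes from red to blue in two superposed Poisson processes. The formula then follows by conditioning on the colour of a single point. The proof uses no optimal stopping theory and solves no integral or differential equation.

## 1. The theorem

Let $X$ be a random variable in $(0,1)$. Let $X_1,X_2,\dots$ be copies of $X$, and let $E_1,E_2,\dots$ be unit exponential variables, all independent. Fix an initial weight $r_0>0$ and a horizon $T>0$. The $n$th *record* has time $\tau_n$ and weight $W_n$, where

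$$\tau_0=0,\qquad W_0=r_0,\qquad \tau_n=\tau_{n-1}+E_n/W_{n-1},\qquad W_n=W_{n-1}X_n .$$

One observes the process $R_t=W_n$ for $\tau_n\le t<\tau_{n+1}$. A *policy* is any stopping time $\pi$ of its natural right-continuous filtration $(\mathcal F_t)$. Let $N$ be the number of $n\ge1$ with $\tau_n<T$. Since $\tau_n\ge(E_1+\dots+E_n)/r_0$, we have $\mathbb EN\le r_0T$. The policy *wins* if $N\ge1$ and $\pi=\tau_N$.

Following [4, 5], call $S_n=(T-\tau_n)W_n$ the *area* of the $n$th record. By definition,

$$S_0=a:=r_0T,\qquad S_n=(S_{n-1}-E_n)X_n . \tag{1}$$

Thus $S_0>S_1>\dots>S_N>0$, and $S_n\le0$ for $n>N$.

Write $p_j(x)$ for the probability that $N=j$ when $S_0=x>0$. Put $q(x)=\mathbb E e^{-xX}$. From (1),

$$p_0(x)=e^{-x},\qquad p_1(x)=\int_0^x e^{-(x-t)}q(t)\,dt .$$

Hence

$$\frac{p_1(x)}{p_0(x)}=\int_0^x\mathbb E e^{t(1-X)}\,dt=\mathbb E\,\frac{e^{x(1-X)}-1}{1-X}. \tag{2}$$

This ratio starts at $0$, is continuous and strictly increasing, and exceeds $x$. It therefore equals $1$ at a unique point $s_*$, and $s_*<1$.

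For $s>0$, let $\pi_s$ be the policy that accepts the first record with area in $(0,s]$, if there is one. It wins if and only if exactly one record has its area in $(0,s]$. Denote its winning probability by $v(a,s)$. In particular, $v(a,s)=p_1(a)$ for $a\le s$.

Finally, put $\Gamma(\alpha,b,c)=\int_b^c e^{-t}t^{\alpha-1}\,dt$.

**Theorem** (Gnedin [5]).

**(A)** *For every law of $X$ and all $r_0,T>0$, the policy $\pi_{s_*}$ maximises the winning probability.*

**(B)** *Suppose $X$ has density $\theta x^{\theta-1}$, where $\theta>0$. Then for all $a\ge s>0$,*

$$v(a,s)=p_1(s)+\bigl(q(s)-p_1(s)\bigr)\,e^s s^\theta\,\Gamma(1-\theta,s,a). \tag{3}$$

*In particular, for $a\ge s_*$ the optimal winning probability is*

$$v(a,s_*)=e^{-s_*}+\bigl(\theta e^{s_*}\Gamma(\theta,0,s_*)-s_*^\theta\bigr)\,\Gamma(1-\theta,s_*,a). \tag{4}$$

*The limits as $a\to\infty$ are obtained by putting $a=\infty$.*

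In [5], the factor $q(s)-p_1(s)$ is written as $p_1'(s)$.

## 2. Earlier proofs and what is new

For $\theta=1$ this is the Poisson version of the full-information best-choice problem of Gilbert and Mosteller [3]. The formula for its limiting value $0.580164\ldots$ is due to Samuels [9].

**Part (A)** is proved in [5] by passing to the chain (1) and invoking the monotone case theorem of optimal stopping [1].

**Part (B)** is proved analytically in [5], extending the case $\theta=1$ in [4]. Conditioning on the first record gives an integral equation for $g(a)=v(a,s)$. Differentiation gives an equation of delayed type. A substitution and a second differentiation give $ag''+(a+\theta)g'=0$. This is solved, and the value and derivative are fitted at $a=s$.

Special cases have geometric proofs in a planar Poisson process. Gnedin, Kozieł and Sulkowska [7] distinguish whether the running minimum enters the stopping region by a jump or by drift. They write the winning probability as an integral functional of the boundary curve. They evaluate it in two planar models, corresponding to $\theta=1$ and $\theta=1/2$, and quote [5] for general $\theta$. Gnedin and Carreira [6] treat the uniform case by a sliding-window argument.

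**The new ingredient** here is the two-colour representation of the chain (1) in Section 3.2. The distinction between jump and drift, which comes from [5, 7], becomes the colour of the nearest point above $s$. This proves (3) for all $\theta$, all thresholds and all horizons at once. There is no equation to solve and no planar model or boundary functional to construct. The incomplete gamma function appears directly, in the probability that this point is red.

For (A), we replace the reduction to the chain and the appeal to the monotone case theorem by an exact identity valid for every policy. Telescoping is the classical mechanism behind that theorem, and comparing the last two records is familiar for threshold policies [4, 9]. The gain in this part is a complete proof in a few lines, with nothing quoted from stopping theory.

## 3. Proof of the theorem

### 3.1. Optimality

Put $h=p_0-p_1$ on $(0,\infty)$ and $h=0$ on $(-\infty,0]$. By (2), $h\ge0$ on $(0,s_*]$ and $h<0$ on $(s_*,\infty)$.

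Given any policy, let $A_n\in\mathcal F_{\tau_n}$ be the event that it accepts one of the first $n$ records, with $A_0=\varnothing$. On $\{N=n\}$, it wins exactly when $A_n$ occurs and $A_{n-1}$ does not. Therefore

$$
\begin{aligned}
\mathbb P(\text{win})
&=\sum_{n\ge1}\mathbb P(A_n,\,N=n)-\sum_{n\ge1}\mathbb P(A_n,\,N=n+1)\\
&=\sum_{n\ge1}\mathbb E\bigl[h(S_n)\mathbf 1_{A_n}\bigr]
\;\le\;\sum_{n\ge1}\mathbb E\,h^+(S_n).
\end{aligned}\tag{5}
$$

Both series in the first line are at most $1$. The second equality follows by conditioning on $\mathcal F_{\tau_n}$, which is independent of $(E_j,X_j)_{j>n}$.

The upper bound does not depend on the policy. For $\pi_{s_*}$, since the areas decrease, $A_n$ coincides with $\{S_n\le s_*\}$ on $\{S_n>0\}$. Thus $h(S_n)\mathbf 1_{A_n}=h^+(S_n)$ for every $n$, and the bound is attained. This proves (A). ∎

### 3.2. The value

On $(0,a)$, take two independent Poisson processes: **red** points with intensity $dx$, and **blue** points with intensity $\theta\,dx/x$. There are finitely many red points, while the blue points accumulate at $0$.

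Below any level $x$, the first red point is distributed as $x-E_1$, a negative value meaning that there is none. The first blue point is distributed as $xX$, because

$$\mathbb P\bigl(\text{no blue point in }(ux,x)\bigr)=u^\theta=\mathbb P(X\le u),\qquad 0<u<1 .$$

Walk down from $a$ to the next red point, then to the next blue point, then to the next red point, and so on. Stop when the required red point does not exist. By the strong Markov property of Poisson processes, each red–blue pair of moves is a step of (1). So the blue points at which the walk pauses have the joint law of $S_1,\dots,S_N$. In other words:

> **Reading downwards from $a$, the areas of the records are the blue points that immediately follow a red point.**

For example, they are the boxed points in

$$\mathrm B\ \ \mathrm R\ \ \mathrm R\ \ \boxed{\mathrm B}\ \ \mathrm B\ \ \mathrm R\ \ \boxed{\mathrm B}\ \ \mathrm B\ \ \mathrm B\ \cdots$$

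Let $D$ be the event that the lowest point in $(s,a)$ exists and is red. This says that the lowest red point above $s$ lies at some $t<a$, with no blue point in $(s,t)$. Hence

$$\mathbb P(D)=\int_s^a e^{-(t-s)}\Bigl(\frac st\Bigr)^{\theta}dt=e^s s^\theta\,\Gamma(1-\theta,s,a). \tag{6}$$

The event $D$ is independent of the points below $s$. Recall that $\pi_s$ wins when exactly one area lies below $s$.

* **If $D$ occurs,** the first blue point below $s$ immediately follows a red point, so it is an area. It is distributed as $sX$. It is the only area below $s$ exactly when no red point lies below it. The winning probability is $\mathbb Ee^{-sX}=q(s)$.

* **If $D$ fails,** the areas below $s$ are the same as if the reading had started at $s$. The winning probability is $p_1(s)$.

Therefore

$$v(a,s)=\mathbb P(D)\,q(s)+\bigl(1-\mathbb P(D)\bigr)\,p_1(s), \tag{7}$$

which is (3). Substituting $p_1(s_*)=e^{-s_*}$ and $q(s)=\theta s^{-\theta}\Gamma(\theta,0,s)$ gives (4). The integral (6) converges as $a\to\infty$. This proves (B). ∎

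## 4. Complements

The proof of the theorem is complete. This section gives two by-products, and then proves the secondary stopping results of [5]: the lower bound and the existence of a limiting value. Write $V(a)=v(a,s_*)$.

### 4.1. The number of small areas

In the beta case, the same two alternatives show that exactly $j$ areas lie in $(0,s]$ with probability

$$\mathbb P(D)\,\mathbb E\,p_{j-1}(sX)+\bigl(1-\mathbb P(D)\bigr)\,p_j(s),\qquad p_{-1}:=0 .$$

For $\theta=1$, an equivalent formula is derived in [4, §2.4] from a differential equation. It is described there as having "a touch of mystery", because its terms had no evident probabilistic meaning.

### 4.2. Discrete time

Suppose time is discrete, $r_0\le1$, and at current weight $r$ the next step is a record with probability $r$. The concluding remarks of [5] leave open whether the monotone case applies for general $X$. It does.

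At a record of weight $r$ with $k$ steps remaining,

$$p_0=(1-r)^k,\qquad p_1=\sum_{i=0}^{k-1}r(1-r)^{k-1-i}\,\mathbb E(1-rX)^i .$$

Hence

$$\frac{p_1}{p_0}=\frac r{1-r}\sum_{i=0}^{k-1}\mathbb E\Bigl(1+\frac r{1-r}(1-X)\Bigr)^{i}.$$

This is nondecreasing in $r$ and $k$, both of which decrease from one record to the next. The argument of Section 3.1 applies with $(r,k)$ in place of the area. It is optimal to accept the first record at which this ratio is at most $1$.

### 4.3. The lower bound

**Proposition 1** ([5]). *For every law of $X$ and every $a>s_*$, we have $V(a)>e^{-s_*}>e^{-1}$. The constant $e^{-1}$ is sharp.*

*Proof.* For the inequality we follow [5]. Let $k$ be the first index with $S_k\le s_*$.

If $S_{k-1}-E_k\le s_*$, the memoryless property restarts (1) from $s_*$. The conditional winning probability is then $p_1(s_*)=e^{-s_*}$.

Otherwise, record $k$ is accepted and wins with conditional probability $e^{-S_k}\ge e^{-s_*}$. This inequality is strict on the event $\{s_*<a-E_1<s_*/X_1\}$, which has positive probability. Finally, $s_*<1$.

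For sharpness, take beta factors with $\theta>1$. By (6), $\mathbb P(D)\le\int_{s_*}^\infty(s_*/t)^\theta dt<1/(\theta-1)$. So (7) gives $V(a)\le e^{-s_*}+1/(\theta-1)$. As $\theta\to\infty$, the ratio (2) tends to $x$, and hence $s_*\to1$. ∎

### 4.4. The limiting value for a general factor

In [5], the existence of $\lim V(a)$ is deduced from an entrance law for self-similar processes and weak convergence of point processes. It also follows directly from the key renewal theorem [2, Ch. XI], used in the manner of Goldie [8]. We need the following form.

*Let $\xi_1,\xi_2,\dots$ be i.i.d., positive and non-arithmetic, with finite mean $m$. If $g$ is directly Riemann integrable on $\mathbb R$, then*

$$\sum_{n\ge0}\mathbb E\,g(y-\xi_1-\dots-\xi_n)\longrightarrow\frac1m\int_{\mathbb R}g\qquad(y\to\infty).$$

A continuous $g$ is directly Riemann integrable if $|g|$ has a bounded integrable majorant that is monotone on each half-line.

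**Proposition 2** ([5]). *If $m=\mathbb E|\log X|<\infty$ and $\log X$ is non-arithmetic, then $V(\infty)=\lim_{a\to\infty}V(a)$ exists.*

*Proof.* Take $r_0=1$ and put $\rho(t)=\mathbb ER_t$, a nonincreasing function. A policy has the same outcome for horizons $a<b$ unless a record occurs in $[a,b)$. Since $V$ is the optimal value,

$$|V(b)-V(a)|\le(b-a)\rho(a). \tag{8}$$

Moreover,

$$\int_0^\infty\rho(t)^2dt\le\mathbb E\int_0^\infty R_t^2\,dt=\sum_{n\ge0}\mathbb E[W_nE_{n+1}]=\frac1{1-\mathbb EX}.$$

By Cauchy–Schwarz, $\int_1^\infty\rho(a)\,da/a<\infty$.

Equality in (5), and conditioning on the first step, give

$$V(a)=\int_0^a e^{-(a-t)}\,\mathbb E\bigl[(h^++V)(tX)\bigr]\,dt .$$

The integrand is bounded and continuous. Differentiating shows that the continuous function $z(a):=V(a)-\mathbb EV(aX)$ equals $\mathbb Eh^+(aX)-V'(a)$. By (8),

$$|z(a)|\le\mathbb P(aX\le1)+\rho(a).$$

This majorant is nonincreasing. It is integrable against $da/a$ on $[1,\infty)$, its first term having integral $m$. Also $|z(a)|\le a$, because $0\le V(x)\le x$ for all $x$. Thus $g(y)=z(e^y)$ is directly Riemann integrable.

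Since $\mathbb EV(aW_n)\le a(\mathbb EX)^n\to0$, telescoping gives $V(a)=\sum_{n\ge0}\mathbb E\,z(aW_n)$. Apply the key renewal theorem with $\xi_j=-\log X_j$ and $y=\log a$. ∎

This limit is also the value of the infinite problem in [5]. Let $(R_t)_{0<t\le1}$ be any Markov process with the same transitions and with $R_t\to\infty$ as $t\downarrow0$. Its last record time $\tau$ and the time $\pi_{s_*}$ are almost surely positive.

Put $c_\varepsilon=\mathbb EV((1-\varepsilon)R_\varepsilon)$. Conditioning at time $\varepsilon$ and applying (A), every policy wins with probability at most $c_\varepsilon+\mathbb P(\tau\le\varepsilon)$. The policy $\pi_{s_*}$ wins with probability at least $c_\varepsilon-\mathbb P(\pi_{s_*}\le\varepsilon)$. Both bounds tend to $V(\infty)$ as $\varepsilon\downarrow0$. So $\pi_{s_*}$ is optimal in the infinite problem, with value $V(\infty)$.
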